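\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newcommand{\Rs}{R_{\mathrm{Sh}}}
\newcommand{\Rl}{R_{\mathrm{lin}}}
\newcommand{\Rm}{R_{\mathrm{MN}}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{Coded Caching: A Constant-Factor Gap Between\\ Linear Codes and Shannon-Type Converse Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rate-memory trade-off of coded caching with arbitrary coded placement, in the dedicated cache network of Maddah-Ali and Niesen and in the combinatorial multi-access network that contains it. The standard schemes for these networks are linear, and the known general converse bounds rest on Shannon-type information inequalities. We prove that these two tools cannot meet. For the dedicated cache network with $N$ files, caches of size $M$ and any number $K$ of users, we construct a polymatroid that satisfies every constraint of the problem at rate $8N/(\pi^2M)$. Hence no Shannon-type argument proves a larger lower bound. Linear codes, however, need rate $(1-o(1))N/M$ when $M$, $N/M$ and $KM/N$ are large. Therefore, either nonlinear codes beat all linear codes by a constant factor, or the optimal rate exceeds every Shannon-type bound by a constant factor. In this regime, we show that the ratio of the best linear rate to the best Shannon-type bound lies asymptotically between $\pi^2/8\approx1.23$ and $3/2$. Finally, for every access degree $r\ge2$, we determine the best Shannon-type bound within a factor of $2$ for large systems with integer $N/M$.
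\end{abstract}

\section{Introduction}
Demand for video content is concentrated in a few hours of the day. Caches close to the users let a network move part of that load to the quiet hours. Maddah-Ali and Niesen \cite{MaN} showed that caches also create multicast opportunities. In their \emph{dedicated cache network}, a server with $N$ files broadcasts to $K$ users, each of which has stored the equivalent of $M$ files before the demands are known. Their scheme (the MN scheme) has rate $K(1-M/N)/(1+KM/N)$ when $KM/N$ is an integer. For $N\ge K$ it is optimal under uncoded placement \cite{WTP,YMA}.

With coded placement, the optimal rate is unknown. The multiplicative gap between the achievable rate and the converse was reduced from $12$ \cite{MaN} to $8$ \cite{STC}, $4$ \cite{GhR}, $2.315$ \cite{WBW} and $2.00884$ \cite{YMA2}. The last work also shows that, for $K\le5$, the MN scheme becomes optimal among all schemes as $N\to\infty$. This raises the question of whether a sufficiently careful argument of the same kind would prove it for every $K$.

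The combinatorial multi-access network \cite{MKR} has one user for every set of $r$ out of $C$ caches, so $r=1$ is the dedicated cache network. Namboodiri and Rajan \cite{NaR} gave linear schemes with coded placement for this network, and a converse based on Han's inequality. Their bound on the gap grows roughly like $r!$. They ask whether the scheme or the converse is responsible, and note that the optimal trade-off is open even for dedicated caches.

All these converse bounds use only the chain rule, the non-negativity of conditional entropy and mutual information, and averaging. The best bound obtainable in this way is the value of a linear program \cite{Yeu}, which we call the \emph{Shannon bound}. Entropy satisfies further inequalities \cite{ZhY}, but the Shannon bound has been hard to assess because the size of the program is doubly exponential in $K$. Tian \cite{Tia} used it, with a computer, to solve several small networks. The closest work to ours is that of Cao and Xu \cite{CaX}. For $N=K=3$, they determined the linear trade-off and excluded a corner point of Tian's bound by a non-Shannon-type argument. These computations do not say whether the Shannon bound is accurate for large networks or large libraries.

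\subsection{Contributions}
\begin{itemize}
\item Our main result is that, for dedicated caches, the Shannon bound is at most $8N/(\pi^2M)$ for all $N$, $K$ and $M$ (Theorem~\ref{thm:main}). We exhibit a polymatroid on all the files, all the caches and all the $N^K$ transmissions. Limiting a proof technique by an explicit polymatroid is an idea used by Csirmaz for secret sharing \cite{Csi}.
\item To interpret this result, we show that linear codes cannot approach that rate (Theorem~\ref{thm:lin}). Thus linear codes and Shannon-type bounds are asymptotically separated by a factor of at least $\pi^2/8$ (Corollary~\ref{cor:sep}). In particular, Shannon-type inequalities cannot extend the large-library optimality result of \cite{YMA2} to any $K\ge91$.
\item We show that this separation is asymptotically at most $3/2$, by a converse that holds for all schemes (Theorem~\ref{thm:conv}).
\item For $r\ge2$, the same method determines the Shannon bound of large systems with integer $N/M$ within a factor of $2$ (Theorem~\ref{thm:macc}). It follows that no Shannon-type converse removes the factorial gap in \cite{NaR}.
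\end{itemize}
We do not determine the optimal trade-off itself.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$, $[a:b]=\{a,\dots,b\}$ (empty if $a>b$), and $z^+=\max(0,z)$. A binomial coefficient $\binom nm$ is zero if $m<0$ or $m>n$. For an index set $\mathcal I$, we write $V_{\mathcal I}=\{V_i:i\in\mathcal I\}$. Vectors and matrices are set in bold.

Section~\ref{system} states the problem and Section~\ref{prelims} collects the preliminaries. Section~\ref{main} presents the results, which are proved in Section~\ref{proofs}.

\section{System Model and Problem Formulation}\label{system}
A server holds $N$ independent files $W_{[N]}$, each uniform on $\mathbb F_q^f$. Sizes and entropies are measured in files. There are $C$ caches, and the content $Z_c$ of cache $c$ is an arbitrary function of the library, of size at most $M$, where $0<M\le N$. There are $K=\binom Cr$ users, one for each $r$-subset $\cU\subseteq[C]$. For each demand vector $\dd=(d_\cU)\in[N]^K$, the server broadcasts a vector $X_\dd$ over $\mathbb F_q$, which is a function of the library and has size at most $R$. User $\cU$ must recover $W_{d_\cU}$ from $(Z_\cU,X_\dd)$ for every value of the library. The infimum of the achievable rates $R$, over all $q$ and $f$, is $R^*(M)$. When $r=1$, we have $K=C$ and index the users by $k\in[K]$.

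A scheme is \emph{linearly decodable} if all its decoders have the form
\begin{equation}\label{lindec}
W_{d_\cU}=\mathbf A_{\cU,\dd}X_\dd+\psi_{\cU,\dd}(Z_\cU)
\end{equation}
with matrices $\mathbf A_{\cU,\dd}$ and arbitrary functions $\psi_{\cU,\dd}$. Every linear scheme is linearly decodable. Let $\Rl(M)$ be the infimum of the rates of linearly decodable schemes.

Let $\cG$ be the set of all the symbols $W_n$, $Z_c$ and $X_\dd$. A \emph{polymatroid} is a monotone submodular function $h$ on the subsets of $\cG$ with $h(\emptyset)=0$. Conditional values $h(\cdot|\cdot)$ and mutual informations are defined from $h$ as they are from entropy. The Shannon-type inequalities are exactly the linear inequalities satisfied by all polymatroids.

\begin{defn}
A polymatroid $h$ is $(M,R)$-admissible if, for all $\mathcal I\subseteq[N]$, $c$, $\dd$ and $\cU$,
\[
h(W_{\mathcal I})=|\mathcal I|,\quad h(\cG)=N,\quad h(Z_c)\le M,\quad h(X_\dd)\le R,\quad h(W_{d_\cU}|Z_\cU,X_\dd)=0 .
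\]
The Shannon bound $\Rs(M)$ is the least $R$ for which an $(M,R)$-admissible polymatroid exists.
\end{defn}

The entropy function of a scheme is admissible, so
\[
\Rs(M)\le R^*(M)\le\Rl(M).
\]
The admissible polymatroids form a convex set that is invariant under permutations of the files and of the caches. When bounding $\Rs$ from below, we may therefore average and assume that $h$ is invariant too \cite{Tia}. We then call $h$ \emph{symmetric}.

\section{Preliminaries}\label{prelims}
Throughout this section, $r=1$.

\subsection{Review of the MN scheme \cite{MaN}}
For an integer $t=KM/N$, the MN scheme is linear and has rate $(K-t)/(t+1)$. Memory sharing gives the rate $\Rm(M)=\rho_K(KM/N)$, where
\begin{equation}\label{rho}
\rho_J(t)=\frac{(J+1)(2\ell-t)}{\ell(\ell+1)}-1\qquad\text{for }\ell-1\le t\le\ell,\ \ \ell\in[J],
\end{equation}
and $\rho_J(t)=0$ for $t\ge J$. With $\theta=t-\ell+1$, \eqref{rho} can be written as
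\begin{equation}\label{rho2}
\rho_J(t)=\frac{J-t}{t+1}+\frac{(J+1)\,\theta(1-\theta)}{\ell(\ell+1)(t+1)} .
\end{equation}
Since $t(2\ell-t)\le\ell^2$ and $\ell(J+1)\le J(\ell+1)$, we obtain
\begin{equation}\label{rho3}
\frac{J-t}{t+1}\le\rho_J(t)\le\frac{J-t}{t}\qquad\text{for }0<t\le J.
\end{equation}

\subsection{An inequality for shifted demands}
An inequality of the following kind, with the same sum of conditional cache entropies, underlies \cite[Theorem~4]{YMA2}. We prove the form that we need.

\begin{lem}\label{lem:shift}
Let $h$ be admissible, $n\le\min(N,K)$ and $\cQ\subseteq\cG$. For $i\in[n]$, let $X_i$ be a transmission in which user $k$ requests file $k-i+1$ for every $k\in[i:n]$. Then
\[
\sum_{k=1}^n h(Z_k|W_{[k+1:n]},\cQ)\ \ge\ \sum_{i=1}^n h(W_{[n-i+1]}|W_{[n-i+2:n]},X_{[i]},\cQ).
\]
\end{lem}
\begin{proof}
Condition on $(W_{[k+1:n]},\cQ)$, and expand the mutual information between $Z_k$ and the list $X_1,W_k,X_2,W_{k-1},\dots,X_k,W_1$ by the chain rule. Keep only the terms that belong to files. Since $(Z_k,X_i)$ determines $W_{k-i+1}$,
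\[
h(Z_k|W_{[k+1:n]},\cQ)\ge\sum_{i=1}^k h(W_{k-i+1}|W_{[k-i+2:n]},X_{[i]},\cQ).
\]
Sum over $k$ and apply the chain rule for each fixed $i$.
\end{proof}

\subsection{Motivating Example}
This example is informal and is not used in the proofs. Picture the library as a $\sqrt N\times\sqrt N$ matrix, a cache as a generic combination of its rows, and a transmission as a generic combination of its columns. Then $MR=N$, and every cache shares one unit of information with every transmission. An overlap of this kind turns out to be all that Shannon-type inequalities require. We may \emph{declare} that a cache and a transmission decode a file, provided that their overlap is always at least the remaining uncertainty of one file.

Suppose that $p$ files are unknown, and that $s$ caches and $\tau$ transmissions leave the uncertainty $\Phi=(\sqrt p-s)^+(\sqrt p-\tau)^+$. Where $\Phi>0$, the overlap $\partial_s\partial_\tau\Phi$ equals $1$. The uncertainty of one file, $\partial_p\Phi=1-(s+\tau)/(2\sqrt p)$, is smaller away from the origin. Mixing two squares turns this slack into a saving. Let
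\[
\Phi=\tfrac19\big(\sqrt p-\sqrt3s\big)^+\big(\sqrt p-\sqrt3\tau\big)^++\tfrac29\big(2\sqrt p-\sqrt3s\big)^+\big(2\sqrt p-\sqrt3\tau\big)^+ .
\]
Where both terms are positive, $\partial_s\partial_\tau\Phi=1\ge\partial_p\Phi$. Where only the second is positive, $\partial_s\partial_\tau\Phi=2/3\ge\partial_p\Phi$. A cache or a transmission now has size at most $5\sqrt{N/27}$, so $MR=25N/27<N$. Theorem~\ref{thm:main} uses a continuum of squares.

\section{Main Results}\label{main}

\begin{thm}\label{thm:main}
For the dedicated cache network, and all $N$, $K$ and $M$,
\begin{equation}\label{mainbound}
\Rs(M)\le\frac{8}{\pi^2}\cdot\frac NM .
\end{equation}
\end{thm}
The proof is in Section~\ref{proof:main}.

The theorem covers every Shannon-type argument on the files, caches and transmissions, however many demand vectors it combines. The polymatroid in the proof is symmetric and gives all transmissions the same value. So \eqref{mainbound} also limits arguments that use symmetry, and bounds on the average rate.

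The next result shows that \eqref{mainbound} is not explained by an undiscovered linear scheme.

\begin{thm}\label{thm:lin}
For the dedicated cache network and every positive integer $J\le\min(N,K)$,
\[
\Rl(M)\ge\rho_J\Big(\frac{JM}{N-J+1}\Big).
\]
\end{thm}
The proof is in Section~\ref{proof:lin}.

In the other direction, the Shannon bound is not far below the MN rate.

\begin{thm}\label{thm:conv}
For the dedicated cache network, and all $N$, $K$ and $M$,
\[
\Rm(M)\le\frac32\,\min\bigg\{\frac{K\lceil N/K\rceil}{N},\ \Big(1+\frac1{\sqrt M}\Big)^2\bigg\}\,\Rs(M).
\]
In particular, $\Rm(M)\le\frac32R^*(M)$ whenever $K$ divides $N$.
\end{thm}
The proof is in Section~\ref{proof:conv}.

\begin{cor}\label{cor:sep}
Consider the dedicated cache network.

a) If $M\to\infty$, $N/M\to\infty$ and $KM/N\to\infty$, then $\Rl(M)=(1+o(1))N/M$ and
\[
\frac{\pi^2}{8}-o(1)\le\frac{\Rl(M)}{\Rs(M)}\le\frac32+o(1).
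\]

b) Fix $K\ge91$ and let $M=9N/K$. Then
\[
\sup_N\Rs(M)\le\frac{8K}{9\pi^2}<\frac{K-9}{10}=\Rm(M)=\lim_{N\to\infty}\Rl(M).
\]
\end{cor}
\begin{proof}
For a), take $J=\min(K,\lceil N/\sqrt M\rceil)$ in Theorem~\ref{thm:lin}. Then $J=o(N)$ and $JM/N\to\infty$. By \eqref{rho3}, $(1-o(1))N/M\le\Rl(M)\le\Rm(M)\le N/M$. Now apply Theorems~\ref{thm:main} and~\ref{thm:conv}. For b), use Theorem~\ref{thm:main}, and Theorem~\ref{thm:lin} with $J=K$. The strict inequality holds for $K>90.6$.
\end{proof}

\begin{rem}
In the regime of a), at least one of the ratios $\Rl/R^*$ and $R^*/\Rs$ is at least $\pi/\sqrt8-o(1)\approx1.11$. Thus even a first-order characterization of $R^*$ needs nonlinear decoders or a converse beyond the Shannon bound. We do not claim that the polymatroid of Theorem~\ref{thm:main} comes from a code.
\end{rem}

We now turn to access degrees $r\ge2$.

\begin{thm}\label{thm:macc}
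Let $r\ge2$, and let $a=N/M$ be an integer larger than $r$. For every $C$,
\[
\Rs(M)\le\frac2a\binom a{r+1}.
\]
Moreover, for fixed $a$ and $C\ge a$, we have $\liminf_{N\to\infty}\Rs(N/a)\ge\frac1a\binom a{r+1}$.
\end{thm}
The proof is in Section~\ref{proof:macc}.

\begin{rem}
Scheme~1 of \cite{NaR} has rate $\binom C{t+r}/\binom Ct$ at $rM/N=1-\binom{C-r}t/\binom Ct$. As $C\to\infty$ with $N/M=a$, this rate tends to $(1/y-1)^r$, where $(1-y)^r=1-r/a$. For large $a$ it is $(1+o(1))a^r$. By Theorem~\ref{thm:macc}, it then exceeds every Shannon-type bound by a factor of at least $(r+1)!/2-o(1)$.
\end{rem}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{proof:main}
We first reduce the construction of an admissible polymatroid, for any $r$, to that of a function of three variables.

\begin{lem}\label{lem:poly}
Let $\Phi(p,s,\tau)$ be defined for real $p$ and integers $s,\tau\ge0$. Suppose that
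\begin{enumerate}
\item[(C1)] $\Phi(p,0,0)=p$ for $p\ge0$, and $\Phi(0,s,\tau)=0$;
\item[(C2)] $\Phi$ is non-increasing in $s$ and in $\tau$;
\item[(C3)] for each $u\ge0$, the increment $\Phi(p+u,s,\tau)-\Phi(p,s,\tau)$ is non-negative, non-decreasing in $p$, and non-increasing in $s$ and in $\tau$;
\item[(C4)] $\Phi(p,s,\tau)+\Phi(p,s,\tau+2)\ge2\Phi(p,s,\tau+1)$;
\item[(C5)] $\Phi(p,s,\tau)+\Phi\big(p-\tau\binom s{r-2},s+2,\tau\big)\ge2\Phi(p,s+1,\tau)$;
\item[(C6)] $\Phi(p,s,\tau)+\Phi\big(p-\binom s{r-1},s+1,\tau+1\big)\ge\Phi(p,s+1,\tau)+\Phi(p,s,\tau+1)$.
\end{enumerate}
Then $\Rs(M)\le N-\Phi(N,0,1)$ whenever $M\ge N-\Phi(N,1,0)$.
\end{lem}
\begin{proof}
For $\cV\subseteq\cG$, call file $n$ \emph{known} if $W_n\in\cV$, or if $n=d_\cU$ for some $X_\dd\in\cV$ and some user $\cU$ with $Z_\cU\subseteq\cV$. Let $p(\cV)$ be the number of files that are not known. Let $s(\cV)$ and $\tau(\cV)$ be the numbers of caches and transmissions in $\cV$. Define
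\[
h(\cV)=N-\Phi\big(p(\cV),s(\cV),\tau(\cV)\big).
\]
By (C1), $h(W_{\mathcal I})=|\mathcal I|$ and $h(\cG)=N$. Adding a known file does not change $h$, so the decoding constraints hold. Also, $h(Z_c)=N-\Phi(N,1,0)$ and $h(X_\dd)=N-\Phi(N,0,1)$. Monotonicity follows from (C2) and (C3).

For submodularity, it suffices to show
\begin{equation}\label{elem}
h(\cV\cup\{Y\})+h(\cV\cup\{Y'\})\ge h(\cV)+h(\cV\cup\{Y,Y'\})
\end{equation}
for distinct $Y,Y'\in\cG\setminus\cV$. Write $p=p(\cV)$ and $z=(s,\tau)=(s(\cV),\tau(\cV))$. Adding $Y$ changes $(p,z)$ to $(p-u,z+v)$, where $u\ge0$. Here $v$ is $(0,0)$, $(1,0)$ or $(0,1)$ according as $Y$ is a file, a cache or a transmission. Define $u'$ and $v'$ from $Y'$ in the same way.

Adding both elements can make known some files that neither makes known alone. Their number is at most $\chi$, where
\begin{itemize}
\item $\chi=\binom s{r-1}$ if one element is a cache and the other a transmission;
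\item $\chi=\tau\binom s{r-2}$ if both are caches;
\item $\chi=0$ otherwise.
\end{itemize}
Hence $p(\cV\cup\{Y,Y'\})\ge\bar p-\chi$, where $\bar p=p-u-u'$.

Split the increment of $\Phi(\cdot,z)$ from $\bar p$ to $p$ at the point $\bar p+u$, and apply (C3) to each part. This gives
\[
\Phi(p,z)-\Phi(\bar p,z)\ge\big[\Phi(p-u,z+v)-\Phi(\bar p,z+v)\big]+\big[\Phi(p-u',z+v')-\Phi(\bar p,z+v')\big].
\]
Furthermore,
\[
\Phi(\bar p,z)+\Phi(\bar p-\chi,z+v+v')\ge\Phi(\bar p,z+v)+\Phi(\bar p,z+v').
\]
This is an identity if $Y$ or $Y'$ is a file, and is one of (C4)--(C6) otherwise. Adding the two inequalities yields
\[
\Phi(p,z)+\Phi(\bar p-\chi,z+v+v')\ge\Phi(p-u,z+v)+\Phi(p-u',z+v').
\]
Since $\Phi$ is non-decreasing in its first argument, \eqref{elem} follows.
\end{proof}

Now let $r=1$. Put $\alpha=\pi M/(4\sqrt N)$ and $\beta=1/(2\alpha)$, and define
\begin{equation}\label{Phi}
\Phi(p,s,\tau)=\frac4\pi\int_0^{\pi/2}\big(\sqrt{p^+}\sin\phi-\alpha s\big)^+\big(\sqrt{p^+}\sin\phi-\beta\tau\big)^+\,d\phi .
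\end{equation}
Condition (C1) holds because $\int_0^{\pi/2}\sin^2\phi\,d\phi=\pi/4$. The integrand is non-increasing and convex in $s$, and also in $\tau$. This gives (C2), (C4) and, since $\binom s{-1}=0$, (C5).

As a function of $p$, the integrand is continuous and piecewise smooth. Its derivative is
\begin{equation}\label{deriv}
\sin^2\phi-\frac{(\alpha s+\beta\tau)\sin\phi}{2\sqrt p}\qquad\text{if }\sqrt{p^+}\sin\phi>\max(\alpha s,\beta\tau),
\end{equation}
and zero otherwise. This derivative is non-negative, non-decreasing in $p$, and non-increasing in $s$ and $\tau$. Integrating it proves (C3).

It remains to prove (C6), in which $\binom s0=1$. All its terms vanish if $p\le0$. For $p>0$, let
\[
y=\min\Big\{1,\ \frac{\max(\alpha(s+1),\beta(\tau+1))}{\sqrt p}\Big\}.
\]
The mixed difference of the integrand in $(s,\tau)$ is a product of two non-negative factors, and it equals $\alpha\beta=1/2$ when $\sin\phi>y$. Therefore
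\begin{equation}\label{mixed}
\Phi(p,s,\tau)-\Phi(p,s+1,\tau)-\Phi(p,s,\tau+1)+\Phi(p,s+1,\tau+1)\ge\frac2\pi\arccos y .
\end{equation}
On the other hand, the derivative \eqref{deriv} is non-decreasing in $p$, so
\begin{equation}\label{marg}
\Phi(p,s+1,\tau+1)-\Phi(p-1,s+1,\tau+1)\le\frac4\pi\int_{\arcsin y}^{\pi/2}\Big(\sin^2\phi-\frac y2\sin\phi\Big)d\phi=\frac2\pi\arccos y .
\end{equation}
For the last equality, the integrals of $\sin^2\phi$ and $\sin\phi$ over this interval are $\frac12\big(\arccos y+y\sqrt{1-y^2}\big)$ and $\sqrt{1-y^2}$. Subtracting \eqref{marg} from \eqref{mixed} gives (C6).

Finally, using $z^+\ge z$ in \eqref{Phi},
\[
N-\Phi(N,1,0)\le\frac4\pi\alpha\sqrt N=M,\qquad N-\Phi(N,0,1)\le\frac4\pi\beta\sqrt N=\frac{8N}{\pi^2M}.
\]
Lemma~\ref{lem:poly} now gives \eqref{mainbound}.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:lin}}\label{proof:lin}
Take a linearly decodable scheme of rate $R$. Keep $J$ of its users, and fix the demands of the others. We build a scheme of the same rate for $J$ long files, in which each cache codes each long file separately.

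\textit{a) Placement phase:} Let $L=N!/(N-J)!$. A long file $V_m$, $m\in[J]$, consists of one library $V_{m,\mathbf u}$ for each ordered $(J-1)$-tuple $\mathbf u$ of distinct elements of $[N]$. In $V_{m,\mathbf u}$, the files indexed by $\mathbf u$ are zero. All other files are independent and uniform, so $V_m$ has size $L$. User $k$ stores $Z_k(V_{m,\mathbf u})$ for all $m$ and $\mathbf u$. This takes at most $\mu L$ per long file, where $\mu=M/(N-J+1)$.

\textit{b) Delivery phase:} Let user $j$ request $V_{m_j}$. For a $J$-tuple $\dd$ of distinct elements of $[N]$, let $\dd_{-j}$ be $\dd$ with its $j$-th entry deleted. For each of these $L$ tuples, the server sends
\[
\widetilde X_\dd=\sum_{j=1}^JX_\dd(V_{m_j,\dd_{-j}}).
\]

\textit{c) Decodability:} User $k$ computes $\mathbf A_{k,\dd}\widetilde X_\dd+\sum_j\psi_{k,\dd}\big(Z_k(V_{m_j,\dd_{-j}})\big)$. By \eqref{lindec}, this is the sum over $j$ of file $d_k$ of the library $V_{m_j,\dd_{-j}}$. For $j\ne k$, that file is zero because $d_k$ occurs in $\dd_{-j}$. The user thus obtains file $d_k$ of $V_{m_k,\dd_{-k}}$. As $\dd$ varies, it obtains all of $V_{m_k}$.

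In units of long files, the new scheme has rate at most $R$, and a cache has entropy at most $k\mu$ given $V_{[k+1:J]}$. Apply Lemma~\ref{lem:shift} with $n=J$ and $\cQ=\emptyset$, keeping the first $\ell$ terms on the right:
\[
\frac{J(J+1)}2\mu\ge\sum_{i=1}^\ell(J-i+1-iR)=\ell(J+1)-\frac{\ell(\ell+1)}2(R+1).
\]
This holds for every $\ell\in[J]$. By \eqref{rho}, $R\ge\rho_J(J\mu)$.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:conv}}\label{proof:conv}
We first take $N=K$. Let $h$ be symmetric and $(t,R)$-admissible, with $t\le K$. We prove
\begin{equation}\label{goal}
R\ge\tfrac23\rho_K(t).
\end{equation}
Put $x=t+1$ and $\epsilon=1/(K+1)$. We reveal the caches one at a time and follow the product of two quantities.

\textit{a) Definitions:} Let $G_j(m)$ be the conditional value of $h$ on $m$ files, given the other $K-m$ files and $j$ caches. Extend $G_0(m)=m$ to $m=K+1$. Let $B_j=h(X_\dd|Z_\cS,\{W_{d_k}:k\in\cS\})$, where $\dd$ is a permutation and $|\cS|=j$. By symmetry, these numbers do not depend on the choices made. For $0\le j\le K$, write $n=K-j$ and
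\[
g_j=G_j(n+1),\qquad e_j=g_j-G_j(n),\qquad P_j=B_j+e_j,\qquad U_j=g_j+2\sum_{m=1}^nG_j(m).
\]
Then $g_0=K+1$, $U_0=(K+1)^2$ and $P_0\le R+1$.

We have $G_j(0)=0$, and the increments of $G_j$ are non-decreasing and lie in $[0,1]$. Hence
\begin{equation}\label{cvx}
G_j(n+1-i)\ge g_j-ie_j\quad(0\le i\le n+1),\qquad g_j\le(n+1)e_j,\qquad\epsilon U_j\le g_j,
\end{equation}
where the last inequality uses $G_j(m)\le mg_j/(n+1)$. The difference $G_j(m)-G_{j+1}(m)$ is the conditional value of one more cache, so it lies in $[0,t]$. Thus $g_j\ge g_{j+1}\ge g_j-x$. Conditioning $B_j$ on one more cache, and decoding the file of its user, gives $B_j\ge e_{j+1}+B_{j+1}$. That is,
\begin{equation}\label{Pstep}
P_{j+1}\le P_j-e_j .
\end{equation}

Every non-negative convex function $F$ on $[0,\infty)$ with bounded support satisfies
\begin{equation}\label{trap}
F(0)+2\sum_{i\ge1}F(i)\ge2\int_0^\infty F(y)\,dy .
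\end{equation}
Taking $F(y)=(g_j-ye_j)^+$ and using \eqref{cvx}, we get
\begin{equation}\label{Ue}
U_je_j\ge g_j^2 .
\end{equation}

\textit{b) A recursion for $U_j$:} Let $j<K$. Apply Lemma~\ref{lem:shift} with $\cQ=W_{[n+1:K]}\cup Z_{[n+1:K]}$. In $X_i$, let user $k\le n$ request the file in $[n]$ that is congruent to $k-i+1$ modulo $n$, and let user $k>n$ request file $k$. These demands are permutations.

By \eqref{cvx}, the $i$-th term on the right of Lemma~\ref{lem:shift} is at least
\[
G_j(n-i+1)-iB_j\ge g_j-iP_j .
\]
We may also condition that term further on $Z_n$ and $W_{n-i+1}$. All the files that users $n,\dots,K$ request in $X_{[i]}$ are then known, so the term is at least
\[
G_{j+1}(n-i)-iB_{j+1}\ge g_{j+1}-iP_{j+1}.
\]
Define $F_j(y)=\max(0,\ g_j-yP_j,\ g_{j+1}-yP_{j+1})$. By \eqref{cvx}, $F_j(i)=0$ for $i>n$. Therefore
\begin{equation}\label{stair}
\sum_{m=1}^n\big[G_j(m)-G_{j+1}(m)\big]\ge\sum_{i\ge1}F_j(i).
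\end{equation}
We have $F_j(0)=g_j$ and $2\sum_{m=1}^nG_{j+1}(m)=U_{j+1}+g_{j+1}\ge(1+\epsilon)U_{j+1}$. So \eqref{stair} and \eqref{trap} give
\begin{equation}\label{Ustep}
U_j\ge(1+\epsilon)U_{j+1}+2\int_0^\infty F_j(y)\,dy .
\end{equation}

\textit{c) Induction:} Write $\kappa=(K+1)/x-j$, so that $g_j\ge x\kappa$ and $\epsilon\kappa\le1$. We claim that, whenever $\kappa>0$,
\begin{equation}\label{claim}
U_jP_j\ge x^2\kappa^2w(\kappa),\qquad\text{where }w(\kappa)=1+\frac{(\kappa-1)^+(4+\epsilon\kappa)}6 .
\end{equation}
For $\kappa\le1$, this follows from \eqref{Ue} and $P_j\ge e_j$.

Let $\kappa>1$, so that $j<K$, and assume the claim for $j+1$. Both $g_j$ and $g_{j+1}$ are positive, hence so are $e_j$ and $e_{j+1}$. Thus $\xi=P_{j+1}/P_j$ lies in $(0,1)$. By \eqref{Pstep} and \eqref{Ue}, $U_jP_j\ge x^2\kappa^2/(1-\xi)$. This proves \eqref{claim} if $\xi\ge\xi_0$, where $\xi_0=1-1/w(\kappa)$.

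Suppose that $\xi<\xi_0$. Since $w(\kappa)\le\kappa$, we have $\xi/(1-\xi)\le\xi_0/(1-\xi_0)\le\kappa-1$. Hence $x-y(1-\xi)P_j$ reaches zero no later than $x(\kappa-1)-y\xi P_j$ as $y$ grows. It follows that
\[
F_j(y)\ge\big(x-y(1-\xi)P_j\big)^++\big(x(\kappa-1)-y\xi P_j\big)^+ .
\]
Integrate this, and use \eqref{Ustep} and the induction hypothesis:
\[
\frac{U_jP_j}{x^2}\ge\frac1{1-\xi}+\frac{c(\kappa-1)^2}{\xi},\qquad\text{where }c=1+(1+\epsilon)w(\kappa-1).
\]
The right side is decreasing in $\xi$ as long as $\xi/(1-\xi)\le(\kappa-1)\sqrt c$, and therefore on $(0,\xi_0]$. Its value at $\xi_0$ is
\[
w(\kappa)\Big[1+\frac{6c(\kappa-1)}{4+\epsilon\kappa}\Big].
\]
This is at least $\kappa^2w(\kappa)$ provided that $6c\ge(\kappa+1)(4+\epsilon\kappa)$. For $\kappa\le2$, that holds because $6c=12+6\epsilon$. For $\kappa\ge2$, it holds because $6c=(\kappa+1)(4+\epsilon\kappa)+\epsilon^2(\kappa-1)(\kappa-2)$. This proves \eqref{claim}.

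At $j=0$, the claim gives
\begin{equation}\label{hyper}
R\ge\frac23\Big(1+\frac1{4x}\Big)\frac{K-t}{t+1}.
\end{equation}
This is enough for \eqref{goal} when $t$ is an integer. The Appendix treats general $t$.

\textit{d) General $N$ and $K$:} Let $h$ be $(M,R)$-admissible and $J\le K$. Take the direct sum of $J$ copies of $h$, keep $J$ users, and assign file $m$ of copy $i$ to the long file numbered $m+i$ modulo $J$. Each long file contains $N$ files, at most $\lceil N/J\rceil$ of them from any one copy. So $\lceil N/J\rceil$ transmissions per copy serve any demand for long files. After division by $N$, we have an admissible polymatroid for $J$ users and $J$ files with memory $JM/N$. By \eqref{goal},
\begin{equation}\label{general}
\frac{J\lceil N/J\rceil}{N}\,R\ge\frac23\,\rho_J\Big(\frac{JM}N\Big).
\end{equation}
The choice $J=K$ gives the first bound of the theorem.

For the second, take $J=\min(K,\lceil N/\sqrt M\rceil)$. Then $J\lceil N/J\rceil\le N+J-1\le N(1+1/\sqrt M)$. If $J=K$, we are done. Otherwise $N/J\le\sqrt M$, and \eqref{rho3} gives
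\[
\rho_J\Big(\frac{JM}N\Big)\ge\frac{N-M}{M+\sqrt M}\ge\frac{\Rm(M)}{1+1/\sqrt M}.
\]
Substituting in \eqref{general} completes the proof.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:macc}}\label{proof:macc}
For integers $s\ge0$, define
\[
\gamma(s)=\Big(1-\frac sa\Big)^+,\qquad\delta(s)=\sum_{i=0}^{s-1}\binom i{r-2}\gamma(i+2),\qquad\Delta(s)=\sum_{i=s}^{a-1}\delta(i).
\]
Let $\Lambda(p,s,\tau)=p\gamma(s)-\tau\Delta(s)$ and $\Phi=\Lambda^+$. We verify the conditions of Lemma~\ref{lem:poly}.

For $s\ge a$, we have $\Phi=0$. For $s<a$, we have $\Phi=\gamma(s)\big(p-\tau\Delta(s)/\gamma(s)\big)^+$. The ratio $\Delta(s)/\gamma(s)$ is $a$ times the average of the non-decreasing sequence $\delta$ over $[s:a-1]$, so it is non-decreasing in $s$. Conditions (C1)--(C4) follow.

Conditions (C5) and (C6) follow from (C2) and $\Phi\ge0$ if a term on their right side is zero. Otherwise $s+2\le a$, and it suffices to check them with $\Lambda$ in place of $\Phi$. The left side minus the right side is then, respectively,
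\[
\tau\Big[\delta(s+1)-\delta(s)-\binom s{r-2}\gamma(s+2)\Big]=0\qquad\text{and}\qquad\delta(s)-\binom s{r-1}\gamma(s+1)\ge0 .
\]
The last inequality holds because $\gamma(i+2)\ge\gamma(s+1)$ for $i<s$.

Finally, $N-\Phi(N,1,0)=M$, and
\[
N-\Phi(N,0,1)\le\Delta(0)=\frac2a\sum_{i=0}^{a-1}\binom i{r-2}\binom{a-1-i}2=\frac2a\binom a{r+1}.
\]
This proves the upper bound.

For the lower bound, we follow the argument of \cite[Theorem~2]{YMA2}. Let $h$ be symmetric and $N>\binom ar$. Let the users $\cU\subseteq[a]$ request distinct files, and order them by $\max\cU$. The chain rule and the decoding constraints give
\[
R\ge\sum_{\cU\subseteq[a]}h\big(W_{d_\cU}\,\big|\,Z_{[\max\cU]},\ \text{files requested by earlier users}\big).
\]
The mutual information between $Z_{[s]}$ and one file, given $b$ other files, is non-decreasing in $b$. Its sum over $0\le b<N$ is at most $sM$. Therefore
\[
R\ge\sum_{s=r}^a\binom{s-1}{r-1}\Big(1-\frac{sM}{N-\binom ar}\Big).
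\]
As $N\to\infty$ with $M=N/a$, the right side tends to $\frac1a\binom a{r+1}$.\hfill$\blacksquare$

\section{Conclusion}
We constructed polymatroids that satisfy all the constraints of coded caching. For large dedicated cache networks, they show that the best linear code and the best Shannon-type converse differ by a factor of at least $\pi^2/8$, and we proved that this factor is at most $3/2$. For combinatorial multi-access networks, they show that a Shannon-type converse cannot remove the factorial gap in \cite{NaR}. The exact asymptotic value of the Shannon bound remains open. So does the question of whether the MN scheme is asymptotically optimal among all codes, but a proof that it is will have to go beyond the Shannon bound.

\appendix
We complete the proof of \eqref{goal}. Let $\ell-1\le t\le\ell$ with $\ell\in[K]$, and $\theta=t-\ell+1$, so that $x=\ell+\theta$. Recall that $g_1\ge K-t$ and $P_1\le B_0\le R$.

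\textit{Case 1: $\ell=1$.} By \eqref{stair} with $j=0$,
\[
Kt\ge F_0(1)+F_0(2)\ge(g_0-P_0)+(g_1-2P_1)\ge2K-t-3R.
\]
Hence $3R\ge2K-(K+1)t=2\rho_K(t)$.

\textit{Case 2: $K\le3\ell/2$.} By \eqref{cvx}, $R\ge e_1\ge g_1/K\ge(K-t)/K$. At $t=\ell-1$ and at $t=\ell$, we have $\rho_K(t)\le(K-t)/\ell\le\frac32(K-t)/K$. By linearity, this holds on the whole interval.

\textit{Case 3: $\ell\ge2$ and $K>3\ell/2$.} By \eqref{rho2} and \eqref{hyper}, it suffices to show
\begin{equation}\label{last}
\ell(\ell+1)\Big(1-\frac x{K+1}\Big)\ge4\theta(1-\theta)x .
\end{equation}
Here $K+1\ge\frac32(\ell+1)\ge\frac32x$. For $\ell\ge3$, the left side of \eqref{last} is therefore at least $\ell+1\ge x$, and the right side is at most $x$.

For $\ell=2$, we have $K\ge4$, so the left side is at least $6(3-\theta)/5$. If $\theta\le2/3$, this is at least $14/5>8/3\ge x$. If $\theta\ge2/3$, it is at least $12/5$, while $4\theta(1-\theta)(2+\theta)$ is decreasing in $\theta$ and at most $64/27<12/5$.\hfill$\blacksquare$

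\end{document}
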